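\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\cE{\mathcal E}
\def\cM{\mathcal M}\def\cL{\mathcal L}\def\1{\mathbf 1}
\def\eps{\varepsilon}\def\la{\lambda}\def\om{\omega}\def\oV{\overline V}

\begin{document}
\title[Large deviations in a semibounded potential]{Quenched large deviations for Brownian motion in a singular random potential of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quenched large deviation principle (LDP) for Brownian motion in a stationary ergodic potential $V$ which is only locally integrable, may change sign, and makes $-\frac12\Delta+V$ bounded below. The LDP always holds in dimension one. In dimensions two and three it holds when the positive part of a local average of $V$ has a moment of order $1/2$, respectively $2$, and these conditions are optimal. In higher dimensions no moment condition suffices. Under a Faber--Krahn property, which all non-negative potentials have, we find the optimal moment condition in every dimension.
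\end{abstract}
\maketitle

\section{Introduction}

Let $(Z_s;s\ge0)$ be a Brownian motion in $\R^d$, with law $P_x$ and expectation $E_x$ when it starts at $x$. Let $(\tau_x;x\in\R^d)$ be a jointly measurable, measure preserving and ergodic action on a probability space $(\Omega,\mathcal F,\PP)$. By a \emph{potential} we mean a real field $V(x,\om)=V_0(\tau_x\om)$ which is a.s.\ locally integrable in $x$. No sign is imposed. The survival function and the quenched path measure are
\[
S_{t,\om}:=E_0\Big[e^{-\int_0^tV(Z_s,\om)ds}\Big],\qquad
Q_{t,\om}:=S_{t,\om}^{-1}\,e^{-\int_0^tV(Z_s,\om)ds}P_0 .
\]

The LDP for $Z_t/t$ under $Q_{t,\om}$ is due to Sznitman \cite{Sz94,Sz98} for Poissonian potentials. Armstrong and Tran \cite[Corollary 2]{AT} obtained it for ergodic potentials which are bounded below and whose local Lipschitz norm has a moment of order $q>d/2$. Boivin and L\^e \cite[Theorem 1.1]{BL} removed the regularity assumption. They require that $V\ge0$, that $\sup_{B(0,1)}V$ lies in the Lorentz space $L_\PP(d,1)$, that the bottom of the spectrum equals $\inf V$, and a further condition if $d\le2$. Our aim is to find out how far the LDP extends when one only knows that the spectrum is bounded below.

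We need a few notions to state the answer. For $p\ge1$, a random variable $Y\ge0$ belongs to $L_\PP(p,1)$ if $\int_0^\infty\PP(Y>s)^{1/p}ds<\infty$. Thus $L_\PP(1,1)=L^1_\PP$ and $L_\PP^{p+\eps}\subset L_\PP(p,1)\subset L_\PP^p$. Put
\[
\cE(\varphi):=\int\tfrac12|\nabla\varphi|^2+V\varphi^2,\qquad
\la_V:=\inf\Big\{\cE(\varphi);\ \varphi\in C_c^\infty(\R^d),\ \int\varphi^2=1\Big\}.
\]
The number $\la_V\in[-\infty,\infty)$ is a.s.\ constant. The \emph{Faber--Krahn property} is the following condition.
\begin{itemize}
\item[(FK)] For every $K$ there is $\eps>0$ such that, a.s., $\cE(\varphi)\ge K\int\varphi^2$ for all bounded, compactly supported $\varphi\in H^1(\R^d)$ which vanish outside a set of measure $\eps$.
\end{itemize}
By Sobolev's inequality, (FK) holds if $V$ is bounded below, and more generally if $\la_{\beta V}>-\infty$ for some $\beta>1$. Finally, fix any non-zero $\chi\in C_c^\infty(\R^d)$ and set
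\[
\oV(\om):=\Big(\int\chi(x)^2V(x,\om)\,dx\Big)^+ .
\]

\begin{theorem}\label{LDP}
Let $V$ be a potential with $\la_V>-\infty$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $d=1$;
\item $d=2$ and $\EE\,\oV^{1/2}<\infty$;
\item $d=3$ and $\EE\,\oV^{2}<\infty$;
\item $d\ge3$, $\oV^{1/2}\in L_\PP(d-1,1)$ and {\rm(FK)} holds.
\end{enumerate}
Let $I$ be the deterministic function \eqref{rate}. It is convex, has compact level sets, and is finite if $d\ge2$. Almost surely, for all closed $A\subset\R^d$ and all open $O\subset\R^d$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log Q_{t,\om}(Z_t\in tA)&\le-\inf_AI,\label{upper}\\
\liminf_{t\to\infty}\frac1t\log Q_{t,\om}(Z_t\in tO)&\ge-\inf_OI.\label{lower}
\end{align}
\end{theorem}

This contains the theorem of \cite{BL}. For $V\ge0$ it removes the spectral assumption and the extra condition for $d\le2$, replaces the local supremum by a local average, and lowers the critical order of the moment from $d$ to $(d-1)/2$. It also covers potentials which are unbounded below and lie outside the local Kato class, up to the critical coupling (section \ref{examples}).

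None of the moment conditions can be weakened, and (FK) cannot be dropped from (iv). We say that \emph{the LDP fails} if a.s.\ no function $I$, even one depending on $\om$, satisfies both \eqref{upper} and \eqref{lower}.

\begin{theorem}\label{sharp}
Let $Y\ge0$ be a finite random variable. In each case below there is a locally bounded potential, with $\la_V\ge0$ and with the stated property, for which the LDP fails.
\begin{enumerate}[\rm(a)]
\item If $d\ge2$ and $Y\notin L_\PP(d-1,1)$: $V\ge0$, and $\PP(\|V\|_{L^\infty(B(0,1))}^{1/2}>s)\le\PP(Y>s)$ for $s\ge2$.
\item If $d=3$ and $\EE Y^2=\infty$: $\PP(\int_{B(0,1)}|V|>s)\le\PP(Y>s)$ for all large $s$.
\item If $d\ge4$: $\int_{B(0,1)}|V|$ is bounded by a constant.
\end{enumerate}
\end{theorem}

The approach of \cite{AT} belongs to the homogenization theory of viscous Hamilton--Jacobi equations \cite{KRV,LS,AS}. It also gives locally uniform homogenization, which we do not claim. For random walks, see \cite{Ze,Va,RSY,JNR} and the paper of Mourrat \cite{Mou}, who needs no moment for i.i.d.\ non-negative potentials.

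Like Sznitman, we express $I$ through Lyapunov exponents. Like Varadhan \cite{Va}, we use subadditivity in space and time together. The main obstacle is that our potentials obey no local Harnack inequality, so paths cannot be joined at a point. We join them on sets which fill most of a cube, and we prove a Harnack inequality in $L^2$ at large scales. Its proof uses Moser's logarithmic test function \cite{Mo61}, Stein's Lorentz space estimate \cite{St}, the radial cutoffs and Sobolev inequalities on spheres of Bella and Sch\"affner \cite{BS}, and Agmon's weights \cite{Ag}. For $d=1$ we tilt the travel time, as in \cite{CGZ}.

Section 2 states the intermediate results, and section 3 proves them and Theorem \ref{LDP}. Section 4 contains examples, including those of Theorem \ref{sharp}.

\smallskip\noindent\textbf{Notations.}
$|A|$ is the Lebesgue measure of $A$. The scalar product, norm and operator norm of $L^2(\R^d)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For $\kappa\in\R$, $\|f\|_{(\kappa)}:=\|e^{-\kappa|\cdot|}f\|$. We put $D_x:=x+[-\frac12,\frac12)^d$ and $D_x^*:=x+[-2,2]^d$. A Borel set $G\subset D_x$ is \emph{large} if $|G|\ge1/3$. Constants $c,C>0$ are deterministic and may change between occurrences.

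\section{Main Results}

For $f\ge0$ and $\la>-\la_V$, define
\[
T_tf(x):=E_x\Big[e^{-\int_0^tV(Z_s)ds}f(Z_t)\Big],\qquad R_\la f:=\int_0^\infty e^{-\la t}T_tf\,dt .
\]
Paths with $\int_0^t|V(Z_s)|ds=\infty$ get weight zero. The first result needs no moment condition and shows that $Q_{t,\om}$ is well defined.

\begin{prop}\label{free}
If $\la_V>-\infty$, then a.s.\ $0<S_{t,\om}<\infty$ for all $t\ge1$, and $t^{-1}\log S_{t,\om}\to-\la_V$.
\end{prop}

In the rest of this section $V$ satisfies the hypotheses of Theorem \ref{LDP}, and $\la>-\la_V$.

\begin{theorem}[Lyapunov exponents]\label{lyap}
There is a deterministic $\alpha_\la:\R^d\to[0,\infty]$ with $\alpha_\la(0)=0$ such that, for each $x\ne0$, a.s.
\begin{equation}\label{alpha}
\lim_{n\to\infty}\frac1n\log\langle\1_{D_0},R_\la\1_{D_{nx}}\rangle=-\alpha_\la(x).
\end{equation}
Either all the $\alpha_\la$ are finite and convex, or $d=1$ and they are all infinite off the origin. There is a finite random variable $m_\la$ such that, for each $x\neq0$ and $0<\delta<|x|_\infty/20$, a.s.
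\begin{equation}\label{unif}
\limsup_{n\to\infty}\frac1n\log\|\1_{B(0,\delta n)}R_\la\1_{B(nx,\delta n)}\|\le-\alpha_\la(x)+m_\la\delta .
\end{equation}
\end{theorem}

For $d\ge2$, the bound \eqref{unif} rests on the next estimate. This is the only place where more than $\EE\oV^{1/2}<\infty$ is needed.

\begin{prop}[Large scale Harnack inequality]\label{harnack}
Let $d\ge2$. There are finite random variables $m_0$ and $r_K$, $K\in\mathbb N$, with the following property a.s. For all $K$, all integers $r\ge r_K$, all $0\le f\in L^2$ vanishing on $[-5r,5r]^d$ and all large $G\subset D_0$,
\[
\|\1_{B(0,r)}R_\la f\|\le e^{m_0r}\langle\1_G,R_\la f\rangle+e^{-Kr}\|f\| .
\]
\end{prop}

The rate function is given by the formula of \cite{BL}, with $\la_V$ in place of $\inf V$:
\begin{equation}\label{rate}
I(x):=\sup_{\la>-\la_V}\big(\alpha_\la(x)-\la\big)-\la_V .
\end{equation}

\begin{lemma}\label{time}
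$I$ is convex, $I(0)=0$ and $I(x)\ge|x|^2/2$. If the $\alpha_\la$ are finite, then $I$ is finite, hence continuous. For each $x\ne0$, a.s., every large $G\subset D_0$ satisfies
\begin{equation}\label{timelow}
\liminf_{n\to\infty}\frac1n\log\int_0^n\langle\1_G,T_s\1_{D_{nx}}\rangle\,ds\ge-I(x).
\end{equation}
\end{lemma}

\section{Proofs}

Adding a constant to $V$ changes neither $Q_{t,\om}$, nor $I$, nor the hypotheses. \emph{Throughout this section, $\la_V=0$.}

\subsection{The semigroup}
For every ball $B$, $\int E_x[\int_0^t(|V|\1_B)(Z_s)ds]dx=t\int_B|V|<\infty$. So $s\mapsto V(Z_s)$ is $P_x$-a.s.\ locally integrable for a.e.\ $x$. By stationarity this holds $\PP$-a.s.\ for $x=0$. Conditioning on $Z_t$ gives a symmetric kernel $p_t(x,y)\in[0,\infty]$ for $T_t$, which satisfies the Chapman--Kolmogorov equation. Both $p_t$ and $p_t(0,\cdot)$ are a.e.\ positive.

If $V$ is bounded below, the Feynman--Kac formula \cite{Si} identifies $T_t$ with the semigroup of the closed form $\cE$ on $H^1\cap L^2(|V|dx)$, for which $C_c^\infty$ is a core. In general, $T_t$ and $R_\la$ are the increasing limits of the operators attached to $V_j:=V\vee(-j)$, and $\la_{V_j}\downarrow0$. Hence $(T_t)$ is a self-adjoint semigroup with $\|T_t\|=1$. Comparison with $V_j$ gives $\langle f,T_tf\rangle\to\|f\|^2$ as $t\to0$ for $f\ge0$, so it is strongly continuous.

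Parts (i) and (ii) of the next lemma are classical arguments, see \cite{Da,Si93}. Put $\cM g:=\sup_{s\in[1,2]\cap\Q}T_sg$.

\begin{lemma}\label{semi}
\begin{enumerate}[\rm(i)]
\item Let $\theta$ be locally Lipschitz, with $\frac12\int|\nabla\theta|^2\varphi^2\le\cE(\varphi)+\mu\|\varphi\|^2$ for $\varphi\in C_c^\infty$. Then $\|e^\theta T_tf\|\le e^{\mu t}\|e^\theta f\|$ for $f\ge0$. One may take $\mu=\frac12\|\nabla\theta\|_\infty^2$.
\item If $0\le f\in L^2$ and $f\neq0$, then $t^{-1}\log\langle f,T_tf\rangle\to0$.
\item $\|\cM g\|_{(\kappa)}\le C_\kappa\|g\|_{(\kappa)}$ for $g\ge0$ and $\kappa\in\R$.
\item Let $\kappa>0$. Let $O_n$ be deterministic non-empty open sets, and $O_n'$ their $\sqrt d$-neighbourhoods. Almost surely, $X_n:=\sup_{n+1\le t\le n+2}T_t\1_{O_n}(0)$ is finite for all $n\ge0$, and $X_n\le n\|T_n\1_{O_n'}\|_{(\kappa)}$ for large $n$.
\end{enumerate}
Parts {\rm(i), (iii)} and {\rm(iv)} only use $\la_V\ge0$.
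\end{lemma}

\begin{proof}
(i) By monotone convergence we may assume that $V$ is bounded below and that the motion is killed outside a ball. Then $f_t=T_tf$ satisfies
\[
\frac12\frac d{dt}\|e^\theta f_t\|^2=-\cE(e^\theta f_t)+\frac12\int|\nabla\theta|^2e^{2\theta}f_t^2\le\mu\|e^\theta f_t\|^2 .
\]

(ii) The limit is $-\mu$, where $\mu\geq0$ is the bottom of the spectral measure of $f$. If $|g|\le CT_1f$, then $\|T_tg\|=O(e^{-\mu t})$, so the spectral measure of $g$ lives on $[\mu,\infty)$. Such $g$ are dense, since $T_1f>0$ a.e. As $\|T_t\|=1$, we get $\mu=0$.

(iii) Let $g\in L^2$ be supported at distance $\ell$ from a set $A$, and let $1\le s\le2$. By (i), $\|\1_AT_sg\|\le e^{-\ell^2/4}\|g\|$. By the spectral theorem, $\|\partial_sT_sg\|\le\|g\|$. Since
\[
(\cM g)^2\le\int_1^2\big((T_sg)^2+2|T_sg\,\partial_sT_sg|\big)ds\quad\text{a.e.},
\]
we get $\|\1_A\cM g\|^2\le3e^{-\ell^2/4}\|g\|^2$. So for any $g\ge0$ and $z\in\Z^d$,
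$\|\1_{D_z}\cM g\|\le C\sum_{z'\in\Z^d}e^{-c|z-z'|^2}\|\1_{D_{z'}}g\|$. Young's inequality on $\Z^d$ concludes.

(iv) By Fatou's lemma, $t\mapsto T_t\1_{O_n}(0)$ is lower semicontinuous. So the supremum may be taken over rational $t$. Let $Y_n=\|T_n\1_{O_n'}\|_{(\kappa)}\in(0,\infty)$ and $g=T_n\1_{O_n+D_0}$. For $x\in D_0$ we have $O_n+x\subset O_n+D_0\subset O_n'+x$. Hence, for a.e.\ such $x$,
\[
X_n(\tau_x\om)\le\cM g(x),\qquad Y_n(\tau_x\om)\ge c_\kappa\|g\|_{(\kappa)}.
\]
Integrate over $x\in D_0$. By (iii) and stationarity, $\EE(X_n/Y_n)^2\le C_\kappa$. Now apply the Borel--Cantelli lemma.
\end{proof}

We shall join paths on the following small sets, in the sense of Markov chain theory:
\[
F_m(x):=\big\{y\in D_x;\ |\{y'\in D_x;\ p_{1/2}(y,y')\ge1/m\}|\ge3/4\big\}.
\]
We have $|F_m(0)|\uparrow1$ a.s.\ as $m\to\infty$. By the Chapman--Kolmogorov equation,
\begin{equation}\label{small}
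p_1\ge(2m^2)^{-1}\quad\text{on }F_m(x)\times F_m(x).
\end{equation}
Fix $m=m(\om)$ such that $F=F_m(0)$ is large, and let $f=p_1(0,\cdot)\wedge\1_F$. For $1\le u\le t$, $T_u\1_F(0)\ge\langle f,T_{u-1}f\rangle\ge\langle f,T_tf\rangle$. Write $T_t=T_{t-s-1}T_1T_s$ and use \eqref{small} and Lemma \ref{semi}(ii). This gives, uniformly in the Borel set $A$,
\begin{equation}\label{wait}
T_t\1_A(0)\ge e^{-o(t)}\sup_{0\le s\le t-2}\langle\1_F,T_s\1_A\rangle .
\end{equation}

\begin{proof}[Proof of Proposition \ref{free}]
By \eqref{wait} with $s=0$, $S_{t,\om}\ge e^{-o(t)}$. By Lemma \ref{semi}(i) and (iv) with $O_n=\R^d$, $S_{t,\om}$ is finite for $t\geq1$, and $S_{t,\om}\le e^{\kappa^2t/2+o(t)}$ for every rational $\kappa>0$.
\end{proof}

\subsection{The Harnack inequality}
Choose finitely many points $x_i$ such that $\sum_i\chi(\cdot-x_i)^2\ge c$ on $D_0^*$. Define the stationary field
\[
W(x):=1+\sum_i\oV(\tau_{x+x_i}\om)^{1/2}.
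\]

\begin{lemma}\label{loglem}
Suppose that $V$ is bounded below and $\la_V\ge0$. Let $\la>0$ and $0\le f\in L^2$, $f\ne0$. Put $\psi=R_\la f$, $U(x)=\int_{D_x}\log\psi$ and $W_\la=\sqrt\la+W$. With $C=C(d,\chi)$,
\begin{equation}\label{log1}
\int_{D_x^*}\Big(|\nabla\log\psi|^2+|\log\psi-U(x)|^2+\frac f\psi\Big)\le CW_\la(x)^2 .
\end{equation}
For $|x-x'|_\infty\le1$ and large $G\subset D_x$,
\begin{equation}\label{log2}
|U(x)-U(x')|\le CW_\la(x),\qquad U(x)\le\log\langle\1_G,\psi\rangle+CW_\la(x).
\end{equation}
If $f=\1_G$ for a large $G\subset D_x$, then $U(x)\ge-CW_\la(x)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a translate of $\chi$ and $u_\eps=\log(\psi+\eps)$. Testing the equation of $\psi$ with $\xi^2/(\psi+\eps)$ gives
\[
\int\frac{f\xi^2}{\psi+\eps}+\frac12\int\xi^2|\nabla u_\eps|^2=\int\xi\nabla\xi\cdot\nabla u_\eps+\int(V+\la)\xi^2\frac\psi{\psi+\eps}.
\]
The first term on the right is at most $\int|\nabla\xi|^2+\frac14\int\xi^2|\nabla u_\eps|^2$. Since $0<\psi<\infty$ a.e., the second tends to $\int(V+\la)\xi^2$ as $\eps\to0$. Sum over $\xi=\chi(\cdot-x-x_i)$. Poincar\'e's inequality and weak lower semicontinuity give $\log\psi\in H^1(D_x^*)$ and \eqref{log1}.

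By \eqref{log1}, the averages of $\log\psi$ over $D_{x'}$ and over $G$ are within $CW_\la(x)$ of $U(x)$. Jensen's inequality on $G$, applied to $\psi$ and to $1/\psi$, gives the remaining claims.
\end{proof}

Each use of this lemma involves only finitely many points $x$. At these points, the field $W$ built from $V_j$ is at most $2W$ for large $j$. Moreover $V_j$ inherits $\cE\ge0$ and (FK) from $V$. So in proving Proposition \ref{harnack}, and \eqref{cost} below, we may assume that $V$ is bounded below and then let $j\to\infty$.

\begin{proof}[Proof of Proposition \ref{harnack}]
Constants may now depend on $\la$. Let $p=d-1$. In all cases $W(0)\in L_\PP(p,1)$. We may assume $f\ne0$, and we keep the notation of Lemma \ref{loglem}.

\emph{Step 1: regular layers.} Put $\Lambda_r=\Z^d\cap[-2r,2r]^d$, $\Gamma_k=\{z\in\Z^d;|z|_\infty=k\}$ and
\[
w_k:=\int_0^\infty\big(\#\{z\in\Gamma_k;\ W(z)>s\}\big)^{1/p}ds\ \ge\ \max_{\Gamma_k}W .
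\]
We claim that
\begin{equation}\label{mfinite}
m:=\sup_{r\ge1}\Big(\frac1{r^2}\sum_{r<k\le2r}w_k+\frac1r\sum_{j=0}^{2r}W(je_1)\Big)<\infty\quad\text{a.s.}
\end{equation}
The ergodic theorem handles the second sum, and also the first if $p=1$. For $p>1$, let $\pi(s)$ be the supremum over $r$ of the proportion of $z\in\Lambda_r$ with $W(z)>s$. By H\"older's inequality, $r^{-2}\sum_{r<k\le2r}w_k\le C\int_0^\infty\pi(s)^{1/p}ds$. Wiener's maximal inequality \cite{Kr} states that $\PP(\pi(s)>u)\le C\PP(W(0)>s)/u$. Hence $\EE\pi(s)^{1/p}\le C\PP(W(0)>s)^{1/p}$, which proves \eqref{mfinite}.

A face $\Phi$ of $\Gamma_k$ is a $p$-dimensional lattice cube. Sum \eqref{log2} along the discretized segments from $z\in\Phi$ to the other points of $\Phi$, and average. As in \cite{St}, $U(z)$ differs from the mean of $U$ on $\Phi$ by at most
\[
C\sum_{z'\in\Phi}W(z')(1+|z-z'|)^{1-p}\le Cw_k .
\]
The last inequality holds because the sum of this kernel over any $N$ points is at most $CN^{1/p}$. Adjacent faces intersect, so the oscillation of $U$ on $\Gamma_k$ is at most $Cw_k$.

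Call $k\in(r,2r]$ \emph{regular} if $w_k\le4mr$. At least $3r/4$ values are regular. Joining $0$ to $ke_1$ along the axis, we obtain for regular $k$ and $z\in\Gamma_k$
\begin{equation}\label{layer}
|U(z)-U(0)|\le Cmr,\qquad U(z)\le\log\langle\1_G,\psi\rangle+Cmr .
\end{equation}
So far we have not used the support of $f$.

\emph{Step 2: an energy inequality.} Let $h=R_\la\1_{D_0}$, $M\ge0$ and $\phi=(\psi-Mh)^+$. Write $\cE_\la=\cE+\la\|\cdot\|^2$. If $\zeta$ is Lipschitz, has compact support and $\zeta f=0$, then
\begin{equation}\label{cacc}
\la\|\zeta\phi\|^2\le\cE_\la(\zeta\phi)=\int(f-M\1_{D_0})\zeta^2\phi+\frac12\int|\nabla\zeta|^2\phi^2\le\frac12\int|\nabla\zeta|^2\phi^2 .
\end{equation}

\emph{Step 3: cases {\rm(ii)} and {\rm(iii)}.} Take $M=0$. Let $z\in\Lambda_r$ and $u=\log\psi-U(z)$. By \eqref{log1} there is a set $J\subset[1,2]$ with $|J|\ge1/2$ such that $\|u\|_{H^1(\partial B(z,s))}\le CW(z)$ for $s\in J$. On a circle, the $H^1$ norm controls the supremum. On a two-dimensional sphere of radius in $[1,2]$, the Moser--Trudinger inequality \cite{Mo71} gives $\int e^{2u}\le C\exp(C\|u\|_{H^1}^2)$. In both cases
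\[
\int_{\partial B(z,s)}\psi^2\le\exp\big(2U(z)+CW(z)^{d-1}\big),\qquad s\in J.
\]
Apply \eqref{cacc} with $\zeta(x)=|J\cap[\,|x-z|,\infty)|/|J|$. Its gradient is at most $2$ and is carried by these spheres. Since $D_z\subset B(z,1)$,
\begin{equation}\label{local}
\int_{D_z}\psi^2\le\exp\big(2U(z)+CW(z)^{d-1}\big).
\end{equation}

There is a finite $m'(\om)$ such that, for every $r$, some regular layer has $\max_{\Gamma_k}W^{d-1}\le m'r$. For $d=2$ any regular layer will do. For $d=3$, $\sup_rr^{-3}\sum_{\Lambda_r}W^4<\infty$ a.s., so some regular layer has $\sum_{\Gamma_k}W^4\le(m'r)^2$.

Apply \eqref{cacc} once more, with $\zeta$ decreasing linearly from $1$ to $0$ as $|x|_\infty$ goes from $k-\frac12$ to $k+\frac12$. By \eqref{layer} and \eqref{local},
\[
\la\|\1_{B(0,r)}\psi\|^2\le\sum_{z\in\Gamma_k}\int_{D_z}\psi^2\le Cr^{d-1}e^{C(m+m')r}\langle\1_G,\psi\rangle^2 .
\]
This proves the proposition in these cases, even without its last term.

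\emph{Step 4: case {\rm(iv)}.} Let $\eta>0$. For any $b$ and all large $r$,
\[
\#\{z\in\Lambda_r;\ W(z)>\eta r\}\le(\eta r)^{-p}\sum_{\Lambda_r}W^p\1_{W>b}.
\]
Since $\EE W(0)^p<\infty$, the ergodic theorem and $b\to\infty$ show that the left side is a.s.\ $o(r)$. So for $r\ge r(\eta,\om)$, at least $r/2$ regular values $k$ satisfy $\max_{\Gamma_k}W\le\eta r$. Call them \emph{good}. Let $J$ be the union of the intervals $(k-\frac12,k+\frac12)$ with $k$ good, and let $\Sigma=\{x;|x|_\infty\in J\}$.

Let $z$ lie in a good layer. The first bound of \eqref{layer} applies to $h$, so Lemma \ref{loglem} gives $\int_{D_z}\log h\ge-Cmr$. Take $M=e^{(C'm+1)r}\langle\1_G,\psi\rangle$ with $C'$ large, independent of $\eta$. On $\{\phi>0\}$, the function $\log(\psi/h)$ then exceeds its mean over $D_z$ by at least $r$. By \eqref{log1},
\begin{equation}\label{thin}
|\{\phi>0\}\cap D_z^*|\le C\eta^2 .
\end{equation}

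Given $\kappa>0$, put $\zeta(x)=\exp\big(\kappa\,|J\cap[\,|x|_\infty,\infty)|\big)-1$ and $w=\zeta\phi$. Then $|\nabla\zeta|=\kappa(\zeta+1)\1_\Sigma$, and \eqref{cacc} gives
\begin{equation}\label{agmon}
\cE_\la(w)\le\kappa^2\int_\Sigma w^2+\kappa^2\|\psi\|^2 .
\end{equation}
Take smooth translates $\xi_z$, $z\in\Z^d$, supported in $D_z^*$, with $\sum\xi_z^2=1$ and $\xi_z\ge c$ on $D_z$. Expanding the gradients gives the localization formula
\begin{equation}\label{IMS}
\sum_z\cE(\xi_zw)=\cE(w)+\frac12\sum_z\int|\nabla\xi_z|^2w^2\le C\cE_\la(w).
\end{equation}
All terms on the left are non-negative. For $z$ in a good layer we use \eqref{thin} and (FK), which extends to $\xi_zw$ by truncation. If $\eta=\eta(\kappa)$ is small enough, this yields $\kappa^2\int_\Sigma w^2\le\frac12\cE_\la(w)$.

Hence $\la\|w\|^2\le2\kappa^2\|\psi\|^2$ by \eqref{agmon}. On $B(0,r)$ we have $\zeta\ge e^{\kappa r/2}-1$. Since $\psi\le Mh+\phi$ and $\|R_\la\|\le1/\la$,
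\[
\|\1_{B(0,r)}\psi\|\le\frac M\la+\frac{C\kappa}{e^{\kappa r/2}-1}\|f\| .
\]
It remains to choose $\kappa$ large in terms of $K$, and to set $r_K=r(\eta(\kappa),\om)$.
\end{proof}

\subsection{The Lyapunov exponents}
Once \eqref{alpha} is known, Lemma \ref{semi}(i) with a linear $\theta$ gives $\alpha_\la(x)\ge\sqrt{2\la}|x|$. Hence $I(x)\ge|x|^2/2$. We prove the other assertions.

\begin{proof}[Proof of Theorem \ref{lyap} and Lemma \ref{time} for $d\ge2$]
\emph{Step 1: a subadditive cost.} Let $\overline T_t=t^{-1}\int_0^tT_sds$ and
\[
a(t;x,y):=-\log\inf\big\{\langle\1_G,\overline T_t\1_{G'}\rangle;\ G\subset D_x,\ G'\subset D_y\text{ large}\big\}\ \ge0 .
\]
The infimum may be taken over a countable dense family, so $a$ is measurable.

Let $G\subset D_x$ and $G''\subset D_z$ be large. The part of $D_y$ where $\overline T_t\1_G<3e^{-a(t;x,y)}$ has measure less than $1/3$; otherwise a subset of it of measure $1/3$ would contradict the definition of $a$. The same holds for $\overline T_s\1_{G''}$ and $a(s;y,z)$. Integrating over the rest of $D_y$,
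\[
\langle\overline T_t\1_G,\overline T_s\1_{G''}\rangle\ge3e^{-a(t;x,y)-a(s;y,z)}.
\]
On non-negative functions, $\overline T_t\overline T_s\le2\overline T_{t+s}$. Therefore
\begin{equation}\label{subadd}
a(t+s;x,z)\le a(t;x,y)+a(s;y,z).
\end{equation}
If $|F_m(x)|\ge5/6$, then \eqref{small} gives $T_1\1_G\ge(12m^2)^{-1}\1_{F_m(x)}$ for every large $G\subset D_x$. So if also $|F_m(y)|\ge5/6$,
\begin{equation}\label{compare}
\int_0^{t-2}\langle\1_{F_m(x)},T_s\1_{F_m(y)}\rangle ds\le144\,m^4\,t\,e^{-a(t;x,y)},\qquad t>2.
\end{equation}

\emph{Step 2: integrability.} Let $N=\lfloor|y|\rfloor+1$ and $\Xi=\sum_{i=0}^NW(iy/N)$. For large $G\subset D_0$, $G'\subset D_y$ and any $\mu>0$, Lemma \ref{loglem} gives
\[
\langle\1_{G'},R_\mu\1_G\rangle\ge e^{-C(N\sqrt\mu+\Xi)} .
\]
Take $\mu=1+C'(N^2/t^2+\Xi/t)$, with $C'$ so large that the right side is at least $2e^{-\mu t}$. The times $s>t$ contribute at most $e^{-\mu t}$ to the left side. Hence
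\begin{equation}\label{cost}
a(t;0,y)\le\mu t+\log t\le2t+C'(N^2/t+\Xi).
\end{equation}
In particular $\EE a(t;0,y)\le C(t+(1+|y|)^2/t)$.

\emph{Step 3: the limit.} By Kingman's theorem \cite{Kr}, $a(nt;0,ny)/n$ converges a.s.\ and in $L^1_\PP$ to a limit $\cL(t,y)$. For any $x$,
\[
a((n+2)t;x,x+(n+2)y)\le a(t;x,0)+a(nt;0,ny)+a(t;ny,x+(n+2)y),
\]
and the law of the last term does not depend on $n$. So $\cL(t,y)\circ\tau_x\le\cL(t,y)$ a.s. The two sides have the same law, hence are equal. By ergodicity $\cL(t,y)$ is deterministic.

The function $\cL$ is subadditive, homogeneous over the positive rationals and locally bounded on $(0,\infty)\times\R^d$. It is therefore convex and continuous. By \eqref{compare} and Lemma \ref{semi}(ii), $\cL(t,0)=0$. So $\cL$ is non-increasing in $t$. Define the finite convex function
\[
\alpha_\la(x):=\inf_{t>0}\big(\cL(t,x)+\la t\big).
\]
Clearly $\alpha_\la(x)-\la\le\cL(1,x)$. Let $-\la_0\le0$ be a subgradient of $\cL(\cdot,x)$ at $1$. Then $\alpha_\la(x)\ge\cL(1,x)+\la_0$ for $\la>\la_0$. Letting $\la\downarrow\la_0$ shows that $I=\cL(1,\cdot)$. This proves Lemma \ref{time}.

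Also $\langle\1_{D_0},R_\la\1_{D_{nx}}\rangle\ge nt\,e^{-\la nt-a(nt;0,nx)}$ for every $t$, which gives the lower bound in \eqref{alpha}. The upper bound will follow from \eqref{unif}.

\emph{Step 4: proof of \eqref{unif}.} Consider the countably many events
\[
\mathcal A(m,K,j)=\{m_0\le m,\ |F_m(0)|\ge5/6,\ r_K\le j\},\qquad m,K,j\in\mathbb N.
\]
By Birkhoff's theorem, a.s.\ the sequence $(\tau_{kx}\om)_{k\ge1}$ visits with a positive limiting frequency each of these events that contains $\om$.

Let $m$ be the least integer for which $\om$ meets the first two conditions. It does not depend on $x$ or $\delta$. Choose $K$ with $\delta(K-m)>\alpha_\la(x)$, and then $j\ge r_K(\om)$. There are integers $k=k(n)$ with $k/n\to1$ and $\tau_{kx}\om\in\mathcal A(m,K,j)$. Let $r=\lceil2\delta n\rceil$, so that $B(nx,\delta n)\subset B(kx,r)$ for large $n$. Put $F=F_m(0)$ and $F'=F_m(kx)$.

Let $f\ge0$ be supported in $B(kx,r)$, with $\|f\|=1$. By symmetry, $\langle\1_F,R_\la f\rangle\le\|\1_{B(kx,r)}R_\la\1_F\|$. Apply Proposition \ref{harnack} to $f$ around $0$, and then to $\1_F$ around $kx$. This gives
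\[
\|\1_{B(0,r)}R_\la\1_{B(kx,r)}\|\le e^{2mr}\langle\1_F,R_\la\1_{F'}\rangle+2e^{(m-K)r}.
\]
Cut the time integral in $R_\la$ into intervals of length $\eta k$, with $\eta>0$ rational. For fixed $N$ and large $k$, \eqref{compare} gives
\[
\langle\1_F,R_\la\1_{F'}\rangle\le144m^4(N+1)\eta k\sum_{i=0}^{N-1}e^{-\la i\eta k-a((i+2)\eta k;0,kx)}+\la^{-1}e^{-\la N\eta k}.
\]
For $N$ large, the exponential rate of the right side is at most $2\la\eta-\alpha_\la(x)$. Letting $\eta\to0$ proves \eqref{unif} with $m_\la=4m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap} and Lemma \ref{time} for $d=1$]
Since $V_j\to V$ in $L^1_{\rm loc}$, the function $R_\la f$ is an $L^2$ solution of $-\frac12\psi''+(V+\la)\psi=f$. A semibounded Schr\"odinger operator on the line is limit point at both ends \cite{Ha}. So $R_\la$ has the kernel $g_\la(y,y')=\psi_-(y)\psi_+(y')$ for $y\le y'$. Here $\psi_\pm$ are positive solutions of the homogeneous equation, square integrable at $\pm\infty$, with Wronskian $2$.

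The field $q_\la(y):=1/g_\la(y,y)$ is stationary, and $(\log(\psi_-/\psi_+))'=2q_\la$. This gives the formula of Davies and Harrell \cite{DH}:
\begin{equation}\label{DH}
g_\la(y,y')=\big(q_\la(y)q_\la(y')\big)^{-1/2}\exp\Big(-\int_y^{y'}q_\la\Big),\qquad y\le y'.
\end{equation}
Put $\gamma(\la)=\EE q_\la(0)\in(0,\infty]$ and $\alpha_\la(x)=|x|\gamma(\la)$ for $x\neq0$. We treat $x>0$, the other case being symmetric.

By the spectral theorem, $g_\la(0,0)=\int(s+\la)^{-1}\sigma(ds)$ for an infinite measure $\sigma$ on $[0,\infty)$. Hence $\la\mapsto q_\la(0)$ is smooth, increasing and, by the Cauchy--Schwarz inequality, concave. Also $q_\la(0)/\la\downarrow0$ as $\la\to\infty$. So either $\gamma\equiv\infty$, or $\gamma$ is finite, concave and $C^1$ with $\gamma'(\la)\le\gamma(\la)/\la\to0$. In the second case $I$ is finite and convex.

For $y<y'$, the operator $\1_{(-\infty,y]}R_\la\1_{[y',\infty)}$ has rank one. By \eqref{DH}, its norm is at most $\Psi(y)\Psi(y')\exp(-\int_y^{y'}q_\la)$, where $\Psi(y)=q_\la(y)^{1/2}\|g_\la(y,\cdot)\|$ is finite and stationary. By the ergodic theorem we can choose $y\in[\delta n,2\delta n]$ and $y'\in[nx-2\delta n,nx-\delta n]$ at which $\Psi$ stays bounded as $n\to\infty$. So the left side of \eqref{unif} is at most $-(x-4\delta)\gamma(\la)$. This proves \eqref{unif}, and it finishes the proof if $\gamma\equiv\infty$.

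Now let $\gamma$ be finite, and put $\nu_n(ds)=\langle\1_G,T_s\1_{D_{nx}}\rangle ds$. By Jensen's inequality, $\int_{D_{nx}}q_\la^{-1/2}\ge(\int_{D_{nx}}q_\la)^{-1/2}\ge e^{-o(n)}$. With \eqref{DH} and \eqref{unif} this gives
\[
\frac1n\log\int e^{-\la s}\nu_n(ds)\to-x\gamma(\la),
\]
first for rational $\la>0$, and then for all $\la>0$ by monotonicity. The case $G=D_0$ is \eqref{alpha}.

Since $\gamma$ is differentiable, the exponential Chebyshev inequality shows that $s/n\to x\gamma'(\la)$ in probability under the normalized measures $e^{-\la s}\nu_n(ds)$. So if $x\gamma'(\la)<1$,
\[
\liminf_n\frac1n\log\nu_n([0,n])\ge-x\gamma(\la)+\la x\gamma'(\la).
\]
Let $\la$ decrease to $\la_0=\inf\{\la>0;\ x\gamma'(\la)<1\}$. If $\la_0>0$, the right side tends to $\la_0-x\gamma(\la_0)\ge-I(x)$. If $\la_0=0$, its lower limit is at least $-x\gamma(0+)\ge-I(x)$. This proves \eqref{timelow}.
\end{proof}

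\subsection{Proof of the upper estimate \eqref{upper}}
By Proposition \ref{free}, we may replace $Q_{t,\om}(Z_t\in tA)$ by $T_t\1_{tA}(0)$. Let $\ell(A)=\limsup_t t^{-1}\log T_t\1_{tA}(0)\le0$. Lemma \ref{semi}(i) and (iv), with $\kappa=b\in\mathbb N$ and $O_n=\{|y|>bn\}$, give $\ell(\{|y|>b\})\le-b^2/2$. By compactness, it is therefore enough to show that a.s.
\begin{equation}\label{localup}
\lim_{\delta\to0}\ell(B(v,\delta))\le-I(v)\quad\text{for all }v\ne0 .
\end{equation}

For $f,g\ge0$ in $L^2$ and $n\ge2$,
\[
\langle g,T_nf\rangle=\int_1^2\langle T_sg,T_{n-s}f\rangle ds\le e^{\la n}\langle\cM g,R_\la f\rangle .
\]
By duality and Lemma \ref{semi}(iii) for $-\kappa$, it follows that $\|T_nf\|_{(\kappa)}\le C_\kappa e^{\la n}\|R_\la f\|_{(\kappa)}$. For $f=\1_{B(nx,2\delta n)}$,
\[
\|R_\la f\|_{(\kappa)}\le\Big(\|\1_{B(0,2\delta n)}R_\la\1_{B(nx,2\delta n)}\|+\la^{-1}e^{-2\kappa\delta n}\Big)\|f\| .
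\]
Use Lemma \ref{semi}(iv) and \eqref{unif}, and let $\kappa\to\infty$. Almost surely, for all rational $x\ne0$, $\la>0$ and $0<\delta<|x|_\infty/40$,
\[
\ell(B(x,\delta))\le\la-\alpha_\la(x)+2m_\la\delta .
\]
Given any $v\ne0$, take a rational $x\in B(v,\delta/2)$ and let $\delta\to0$. The variable $m_\la$ does not depend on $x$, and $\alpha_\la$ is continuous off the origin. So the left side of \eqref{localup} is at most $\la-\alpha_\la(v)$. Since $\alpha_\la$ increases with $\la$, the infimum over rational $\la$ is $-I(v)$.\qed

\subsection{Proof of the lower estimate \eqref{lower}}
Let $x\in O$ be rational and $n=\lfloor t\rfloor-2$. For large $t$ we have $D_{nx}\subset tO$. If $x\ne0$, then \eqref{wait} and \eqref{timelow} give
\[
T_t\1_{tO}(0)\ge e^{-o(t)}\,\frac1n\int_0^n\langle\1_F,T_s\1_{D_{nx}}\rangle ds\ge e^{-tI(x)-o(t)} .
\]
For $x=0$, use \eqref{wait} with $s=0$. By Lemma \ref{time}, $I$ is either continuous or infinite off the origin. So $\inf_OI=\inf_{O\cap\Q^d}I$, and Theorem \ref{LDP} is proved.\qed

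\section{Examples}\label{examples}

\subsection{Singular non-negative potentials}
If $V\ge0$, Jensen's inequality gives conditions on $V_0$ alone. The LDP holds if $\EE V_0<\infty$ for $d=2$, and if $\EE V_0^q<\infty$ with some $q>(d-1)/2$ for $d\ge3$.

Next let $V(x)=\sum_jw(x-\om_j)$, where $(\om_j)$ is a homogeneous Poisson cloud and $w\ge0$ is \emph{any} integrable function. Then $\oV$ is the sum of a bounded integrable function over the cloud. It has exponential moments by Campbell's formula, so the LDP holds in every dimension. The corresponding example in \cite{BL} assumes $w\le C(|x|^{-\gamma}\wedge1)$ with $\gamma>d$.

\subsection{Potentials which are unbounded below}
Let $d\ge3$, and let $(\om_j)$ be a stationary ergodic point process whose points are at least $4$ apart. Consider the critical Hardy potential
\[
V(x)=-\frac{(d-2)^2}8\sum_j|x-\om_j|^{-2}\1_{B(\om_j,1)}(x).
\]
It is not in the local Kato class, and $\la_{\beta V}=-\infty$ for all $\beta>1$. The inequality of Brezis and V\'azquez \cite{BV} states that
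\[
\int|\nabla\varphi|^2-\frac{(d-2)^2}4\int\frac{\varphi^2}{|x|^2}\ge c\,|\{\varphi\ne0\}|^{-2/d}\int\varphi^2 .
\]
With a partition of unity as in \eqref{IMS}, it gives $\la_V>-\infty$ and (FK). Since $\oV=0$, the LDP holds.

Now let $\mathbf b$ be a stationary ergodic $C^1$ vector field and $V=\frac12(\operatorname{div}\mathbf b+|\mathbf b|^2)$. Then $\cE(\varphi)=\frac12\int|\nabla\varphi-\mathbf b\varphi|^2\ge0$ and $\oV\le C+C\int\chi^2|\mathbf b|^2$. The LDP always holds for $d=1$. It holds for $d=2$ if $\EE|\mathbf b(0)|^2<\infty$, and for $d=3$ if $\EE|\mathbf b(0)|^4<\infty$. No bound on $\operatorname{div}\mathbf b$ is needed.

\subsection{Potentials with insulated tubes: proof of Theorem \ref{sharp}}
We place thin insulated tubes in a constant potential, at widely separated scales. A path which ends inside a tube travels cheaply, but a path which leaves it loses the gain. Put $p=d-1$ and write $x=(x_1,y)\in\R\times\R^p$. Let $b$ be the $3$-periodic function equal to $\min(s,2-s)$ on $[0,2]$ and to $0$ on $[2,3]$.

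\smallskip\noindent\emph{Step 1: the general construction.}
Generation $k\ge1$ consists of an integer $N_k$ and a periodic tiling of $\R^p$ by cubes. The sides take finitely many values, from $\ell_k^-$ to $\ell_k^+$, whose ratios are powers of $2$. Put $L_k^+=N_k\ell_k^+$ and $L_0^+=1$. To a cube of side $\ell$ and centre $y_0$ we attach the following data, which depend only on $k$ and $\ell$:
\begin{itemize}
\item the length $L=N_k\ell$, and radii $\rho<\bar\rho\le2^{-k-1}\ell$;
\item a radial Lipschitz function $\zeta:\R^p\to[0,1]$, equal to $1$ on $B(0,\rho)$ and to $0$ outside $B(0,\bar\rho)$;
\item a smooth radial function $h\ge1$, equal to $1$ outside $B(0,\rho\wedge1)$, and $V^\perp:=\Delta h/(2h)$.
\end{itemize}
The \emph{tube} of this cube is $\R\times B(y_0,\bar\rho)$.

Let $P_k$ be a multiple of $3L_k^+$ which is a period of the tiling. Translate generation $k$ by a uniform element of $(\R/P_k\Z)^d$, independently for different $k$. Call its first coordinate $X_k$. Delete every tube which meets a tube, deleted or not, of a later generation. The remaining tubes are disjoint. On each of them set
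\[
\theta(x)=x_1-L\,b\Big(\frac{x_1-X_k}L\Big)\zeta(y-y_0),\qquad V(x)=\tfrac12|\nabla\theta(x)|^2+V^\perp(y-y_0).
\]
Elsewhere set $\theta=x_1$ and $V=1/2$. On a tube, $|\nabla\theta|^2\le4+L^2|\nabla\zeta|^2$.

Let $M_{k-1}\ge1$ be a deterministic bound for $|V|$ on the tubes of generations less than $k$. We first choose $N_k\ge kM_{k-1}$. We then choose the sides so that $\ell_k^-\ge2^{k+4}kL_{k-1}^+$ and so that the numbers $1/\ell_k^-$ are rationally independent. The last condition makes the translation action on the product of the tori ergodic, because no non-trivial character is invariant.

We also require the following estimate for a Brownian motion $Z'$ in $\R^p$. For $2\le|y|\le4$ and $t\ge1$, with $C=C(d)$,
\begin{equation}\label{trap}
E_y\Big[e^{-\int_0^tV^\perp(Z'_s)ds};\ |Z'|<5\vee\rho\text{ on }[0,1],\ |Z'|<\rho\text{ on }[1,t]\Big]\ge e^{-C\ell-t/k}.
\end{equation}
Steps 3 and 4 provide data with all these properties.

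The probability that a tube of generation $k$ comes within distance $4kL_{k-1}^+$ of the axis $\R\times\{0\}$ is at most $2^{(1-k)p}$. By the Borel--Cantelli lemma,
\begin{equation}\label{far}
\text{a.s., for large $k$, no tube of generation $k$ is within $4kL_{k-1}^+$ of the axis.}
\end{equation}
So $\theta$ is locally Lipschitz and $V$ is locally bounded. The functions $h$ of the remaining tubes glue to a smooth function $\mathbf h\ge1$, and
\begin{equation}\label{ground}
\cE(\varphi)-\frac12\int|\nabla\theta|^2\varphi^2=\frac12\int\mathbf h^2|\nabla(\varphi/\mathbf h)|^2\ge0 .
\end{equation}
In particular $\la_V\ge0$.

\smallskip\noindent\emph{Step 2: the LDP fails.}
Let $O=B(e_1/2,1/8)$, and let $A\subset O$ be the closed concentric ball of radius $1/16$. We show that a.s.
\begin{equation}\label{gap}
\liminf_t\frac1t\log T_t\1_{tO}(0)\le-\frac14,\qquad\limsup_t\frac1t\log T_t\1_{tA}(0)\ge-\frac18 .
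\end{equation}
Since $t^{-1}\log S_{t,\om}$ converges and $\inf_OI\le\inf_AI$ for any $I$, this is incompatible with \eqref{upper} and \eqref{lower}.

Let $n=\lceil kL_k^+\rceil$ and $O'=B(ne_1/2,n/4)$. By \eqref{far}, $\theta\ge n/4-L_k^+$ on $O'$ for large $k$. Also $\theta(x)\le|x|$ everywhere. By \eqref{ground} and Lemma \ref{semi}(i),
\[
\|T_n\1_{O'}\|_{(1)}\le\|e^{-\theta}T_n\1_{O'}\|\le\|e^{-\theta}\1_{O'}\|\le e^{-n/4+o(n)} .
\]
Lemma \ref{semi}(iv) now gives the first half of \eqref{gap}.

For the second half, let $\ell,y_0,L$ belong to the cube of generation $k$ which contains $0$. By \eqref{far}, for large $k$ we have $|y_0|\ge4$, and the unit neighbourhood of this cube meets no other tube of generation $k$ or later. In particular its own tube is not deleted. Let $X\in[0,3L)$ be the residue of $X_k$ modulo $3L$. The events $\{2\le X\le L/k\}$ are independent and have probability at least $1/(6k)$. So a.s.\ infinitely many of them occur.

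Fix $\eps<1/32$ and take such a $k>1/\eps$. We constrain the two independent components of $Z=(Z^1,Z')$ as follows.
\begin{itemize}
\item Up to time $\ell$, $Z'$ stays within distance $1$ of the uniform motion from $0$ to the point of $[0,y_0]$ at distance $3$ from $y_0$. This has probability at least $e^{-C\ell}$ and avoids the support of $V^\perp(\cdot-y_0)$. From time $\ell$ to time $L$, $Z'-y_0$ behaves as in \eqref{trap}.
\item Up to time $\ell+1$, $|Z^1|<1$. From then until time $L$, $|Z^1_s-s/2|<\eps L$. Since $\ell=o(L)$, Schilder's theorem bounds the probability below by $e^{-L/8-o(L)}$.
\end{itemize}
The factor $b((x_1-X)/L)$ vanishes for $|x_1|\le1$. So $V-V^\perp(\cdot-y_0)\le M_{k-1}$ along the path up to time $\ell+1$. Afterwards $\zeta=1$ along the path, and this difference equals $\frac12(1-b')^2\le2$. It vanishes when $X<Z^1_s<X+L$, hence for $s>4\eps L$. Finally $Z_L\in LA$ for large $k$. Since $M_{k-1}\ell\le L/k$, we obtain
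\[
T_L\1_{LA}(0)\ge\exp\big(-L/8-8\eps L-o(L)\big).
\]
Letting $\eps\to0$ completes the proof of \eqref{gap}.

\smallskip\noindent\emph{Step 3: the data for {\rm(a)}.}
Take $h=1$, so that $V\ge0$, and a single side $\ell$ in each generation. Let $Y^*$ be the non-increasing rearrangement of $Y$ and $w(u)=Y^*(3\cdot4^pu^p)$. The hypothesis says that $w$ is not integrable at $0$. Put $\eps_1=1/4$. Once $N_k$ is chosen, pick $\eps_{k+1}\le\eps_k/2$ with $\int_{\eps_{k+1}}^{\eps_k}w\ge N_k$. Set $\rho=\eps_{k+1}\ell$, $\bar\rho=\eps_k\ell$ and
\[
\zeta(y)=\int_{|y|/\ell}^{\eps_k}w\Big/\int_{\eps_{k+1}}^{\eps_k}w,\qquad\rho\le|y|\le\bar\rho .
\]
For $\ell$ large, $\rho$ is as large as we wish. Then $\rho\ge1$ and \eqref{trap} holds.

We have $V\le2+\frac12w(|y-y_0|/\ell)^2$ where $\rho\le|y-y_0|\le\bar\rho$, and $V\le2$ elsewhere. Let $s\ge2$, and define $u_s$ by $3\cdot4^pu_s^p=\PP(Y>s)$. Then $w(u)>s$ only if $u<u_s$. Suppose that $V>s^2$ on a part of $B(0,1)$ of positive measure. Then some generation $k$ with $\eps_{k+1}\le u_s$ has a centre with $|y_0|\le2\ell\min(u_s,\eps_k)$. The probability of this is at most
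\[
\sum_{k:\ \eps_{k+1}\le u_s}\big(4\min(u_s,\eps_k)\big)^p\le3\cdot4^pu_s^p=\PP(Y>s).
\]

\smallskip\noindent\emph{Step 4: the data for {\rm(b)} and {\rm(c)}.}
Take $\bar\rho=1$ and $\rho=e^{-\ell}$, and let $\zeta$ be harmonic on $\{\rho<|y|<1\}$. Fix a smooth non-decreasing $\Theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\log h(y)=d\,\ell\;\Theta\big(\ell^{-1}\log(\rho/|y|)\big).
\]
Then $h=\rho^{-d}$ on $B(0,\rho^2)$, and
\begin{equation}\label{well}
|V^\perp|+|\nabla\log h|^2\le C|y|^{-2}\,\1_{\rho^2\le|y|\le\rho}.
\end{equation}

We check \eqref{trap}. For the operator $-\frac12\Delta+V^\perp$, the function $h-1$ has energy $\frac12\int|\nabla\log h|^2\le C\ell$ and squared norm at least $c\rho^{-2}$. So the principal Dirichlet eigenvalue $\mu$ in $B(0,\rho)$ satisfies $0\le\mu\le C\ell e^{-2\ell}\le1/k$ for $\ell$ large. Normalize the radial eigenfunction to have maximum $1$. On $B(0,\rho^2)$ it solves $\frac12\Delta\phi=-\mu\phi$, so it is nearly constant there. Hence it is at least $1/2$ at some radius $r^*\in[\rho^2,\rho)$. From this radius, the paths which stay in $B(0,\rho)$ for a time $u$ have total weight at least $\frac12e^{-\mu u}$.

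It remains to reach radius $r^*$. By scaling, from any radius $r\le4$ the motion reaches $r/2$ before $5r/4$ and within time $r^2/32$ with probability at least $c$. By \eqref{well}, $\int|V^\perp(Z'_s)|ds\le C$ during such a step. At most $C\ell$ steps lead to $r^*$, in total time less than $1$. The strong Markov property gives \eqref{trap}.

The remaining tubes are disjoint and have radius $1$, so only boundedly many meet $B(0,1)$. If $d\ge4$, then $\int|V^\perp|\le C$ and $L^2\int|\nabla\zeta|^2\le CN_k^2\ell^2e^{-\ell}$. With a single, sufficiently large side in each generation, this proves (c).

If $d=3$, then $\int|V^\perp|\le C\ell$ and $L^2\int|\nabla\zeta|^2=2\pi N_k^2\ell$. So for some constant $C_1$,
\[
\int_{B(0,1)}|V|\le C_1\max\big(1,\ \max N_k^2\ell\big),
\]
where the inner maximum is over the tubes which meet $B(0,1)$. Let $\pi_i=\PP(2^i\le Y<2^{i+1})$, so that $\sum_i4^i\pi_i=\infty$. Once $N_k$ is chosen, there are a finite set $J_k$ of arbitrarily large integers, disjoint from the earlier sets, and rational numbers $q_i>0$ such that
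\[
\sum_{i\in J_k}q_i=1,\qquad 64\,C_1^2N_k^4\,q_i\le4^i\pi_i .
\]
Use the sides $\ell=\beta_k2^i/(C_1N_k^2)$, $i\in J_k$, where $\beta_k\in[\frac12,1]$ is chosen for rational independence. Tile the plane with squares of the largest side. Subdivide, periodically, a proportion $q_i$ of them into squares of the side of index $i$.

A tube of index $i$ meets $B(0,1)$ with probability at most $16q_i/\ell^2\le\pi_i$, and it has $C_1N_k^2\ell\le2^i$. Therefore, for $s\ge C_1$,
\[
\PP\Big(\int_{B(0,1)}|V|>s\Big)\le\sum_{i:\ 2^i>s}\pi_i\le\PP(Y>s).
\]
This proves (b).\qed

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.
\bibitem{AS} S. Armstrong, P. Souganidis, Stochastic homogenization of Hamilton--Jacobi and degenerate Bellman equations in unbounded environments, J. Math. Pures Appl. 97 (2012).
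\bibitem{AT} S. Armstrong, H. Tran, Stochastic homogenization of viscous Hamilton--Jacobi equations and applications, Anal. PDE 7 (2014).
\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021).
\bibitem{BL} D. Boivin, T. T. H. L\^e, Quenched large deviations for Brownian motion in a random potential, arXiv:1901.05660 (the version quoted here). Journal version: ESAIM Probab. Stat. 24 (2020), 374--398.
\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997).
\bibitem{CGZ} F. Comets, N. Gantert, O. Zeitouni, Quenched, annealed and functional large deviations for one-dimensional random walk in random environment, Probab. Theory Related Fields 118 (2000).
\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge Univ. Press, 1989.
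\bibitem{DH} E. B. Davies, E. Harrell, Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation, J. Differential Equations 66 (1987).
\bibitem{Ha} P. Hartman, Differential equations with non-oscillatory eigenfunctions, Duke Math. J. 15 (1948).
\bibitem{JNR} C. Janjigian, S. Nurbavliyev, F. Rassoul-Agha, A shape theorem and a variational formula for the quenched Lyapunov exponent of random walk in a random potential, arXiv:2006.10871.
\bibitem{KRV} E. Kosygina, F. Rezakhanlou, S. R. S. Varadhan, Stochastic homogenization of Hamilton--Jacobi--Bellman equations, Comm. Pure Appl. Math. 59 (2006).
\bibitem{Kr} U. Krengel, \emph{Ergodic theorems}, de Gruyter, 1985.
\bibitem{LS} P.-L. Lions, P. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, Comm. Partial Differential Equations 30 (2005).
\bibitem{Mo61} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl. Math. 14 (1961).
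\bibitem{Mo71} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971).
\bibitem{Mou} J.-C. Mourrat, Lyapunov exponents, shape theorems and large deviations for the random walk in random potential, ALEA 9 (2012).
\bibitem{RSY} F. Rassoul-Agha, T. Sepp\"al\"ainen, A. Yilmaz, Quenched free energy and large deviations for random walks in random potentials, Comm. Pure Appl. Math. 66 (2013).
\bibitem{Si} B. Simon, \emph{Functional integration and quantum physics}, Academic Press, 1979.
\bibitem{Si93} B. Simon, Large time behavior of the heat kernel: on a theorem of Chavel and Karp, Proc. Amer. Math. Soc. 118 (1993).
\bibitem{St} E. M. Stein, Editor's note: the differentiability of functions in $\R^n$, Ann. of Math. 113 (1981).
\bibitem{Sz94} A.-S. Sznitman, Shape theorem, Lyapounov exponents, and large deviations for Brownian motion in a Poissonian potential, Comm. Pure Appl. Math. 47 (1994).
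\bibitem{Sz98} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, 1998.
\bibitem{Va} S. R. S. Varadhan, Large deviations for random walks in a random environment, Comm. Pure Appl. Math. 56 (2003).
\bibitem{Ze} M. Zerner, Directional decay of the Green's function for a random nonnegative potential on $\Z^d$, Ann. Appl. Probab. 8 (1998).
\end{thebibliography}
\end{document}
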